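# How long must a published test be? New lower and upper bounds for checking sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A checking sequence for an $n$-state machine is a single input sequence that exposes every faulty implementation with at most $n$ states, even one built with knowledge of the sequence. For a fixed alphabet, the best known bounds on its worst-case length were $\Omega(n^3)$ (Vasilevskii, 1973) and $O(n^4\log n)$ (Yannakakis and Lee, 1991). We show that neither exponent is correct: the length is at least $n^{3+1/19-o(1)}$ and at most $O(n^{7/2}\log^3 n)$.

The lower bound constructs a defeat device for every shorter test, and the resulting implementation has fewer states than its specification. Published tests are therefore polynomially more expensive than secret random tests, and than tests with a trusted reset.

## 1. Introduction

Biewer, D'Argenio and Hermanns [1] study *software doping*: a manufacturer builds a system that behaves well during an official test and badly elsewhere. They turn doping tests into black-box conformance tests, but leave open which tests to run and how long they must be (see also [2]). The underlying question is:

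> How long must a published test be if no defeat device is to pass it?

Some bound on the implementation's memory is necessary. A reset cannot be trusted, because a defeat device can remember the test across resets. For deterministic finite-state systems, the question is then the fault-detection problem of Moore [11] and Hennie [6].

### The problem

A *machine* is a deterministic, completely specified Mealy machine. A *specification* $A$ is a minimal, strongly connected machine with $n$ states, $p\ge2$ inputs and a start state.

A machine $B$, started in a given state, *passes* an input word if it produces the same outputs as $A$. Otherwise the word *exposes* it. We say that $B$ *conforms* if one of its states is equivalent to the start state of $A$. If $B$ has at most $n$ states, this means that $B$ is isomorphic to $A$. If $B$ is strongly connected, it means that the two machines are equivalent.

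A word is a *$\Delta$-checking sequence* if every machine with at most $n+\Delta$ states that passes it, from any state, conforms. A *checking sequence* is the case $\Delta=0$. Let $C(n,p)$ be the maximum length of a shortest checking sequence, over all specifications with at most $n$ states and $p$ inputs.

### Previous results

Put $p'=\min(p,n)$.

- Vasilevskii [13] proved the lower bound $\Omega(pn^3)$, and $\Omega(p^{\Delta+1}n^3)$ with $\Delta$ extra states.
- With a trusted reset, length $O(pn^3)$ suffices for $\Delta=0$ (Vasilevskii [13], Chow [4]).
- Without one, Yannakakis and Lee [14] gave a randomized construction showing $C(n,p)=O(pn^3+p'n^4\log n)$.
- They also showed that a random word of length $O(pn^3)$ exposes any *fixed* faulty machine with at most $n$ states, with constant probability. This is the cost of a secret test.

See [10, 5] for surveys. I know of no later improvement to either exponent of $C(n,p)$. Recent work on complete test suites, such as [12, 7], assumes a reliable reset.

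### New results

**Theorem 1.** For every $p\ge2$,
$$C(n,p)=\Omega\big(n^{3+1/19}/\log^{16}n\big).$$
Moreover, for the specifications constructed, every shorter test is passed by a machine with fewer states than the specification.

**Theorem 2.** Let $0\le\Delta\le n$. Every specification has a $\Delta$-checking sequence of length
$$O\big(p'n^{7/2}\log^3 n+(1+p\Delta)\,p^{\Delta+1}n^3\log(pn)\big).$$
A randomized algorithm finds one with probability $1-O(1/n)$, in time polynomial in this length.

For a fixed alphabet and no extra states, the bounds are now as follows.

| Test | Previously | Now |
|---|---|---|
| Published, with trusted reset | $\Theta(n^3)$ | unchanged |
| Secret and random, no reset | $O(n^3)$ | unchanged |
| Published, no reset: lower bound | $\Omega(n^3)$ | $n^{3+1/19-o(1)}$ |
| Published, no reset: upper bound | $O(n^4\log n)$ | $O(n^{7/2}\log^3n)$ |

Theorem 1 also applies to deterministic adaptive testers: apply it to the inputs that the tester submits when run on $A$.

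For fixed $p$ and $\frac12\log_p n\le\Delta<n$, Theorem 2 matches Vasilevskii's lower bound up to a factor $O(\Delta\log^2n)$, which is polylogarithmic in the length. The new part of Theorem 2 is its first term. The second term comes from a counting argument in the style of [14].

The two proofs are independent, and notation is local to each section. Logarithms are to base 2.

## 2. The lower bound

The specification recognizes a finite language, one word at a time. Given a test $X$, the implementation merges many pairs of states. Each merge frees one state and makes the machine wrong on two words.

From the freed states we build a small approximate copy of the specification, using prime fingerprints and linear hashing [8, 3]. The implementation switches to this copy shortly before $X$ submits a word on which it would be wrong.

There are more such moments than freed states. We therefore record them in the *transitions* of states that the specification already has. To look them up, the implementation silently jumps into another part of the specification.

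### 2.1 The specification

Let $k$ be a large power of two, and put
$$m=k^{19},\qquad b=\log m,\qquad V=\mathbb F_2^b,\qquad \pi=(0^m1)^{5b}.$$
A binary word is *well-formed* if it equals $\pi\,s\,x\,u\,w\,e\,y$ for bits $s,e$ and vectors $x,u,w,y\in V$. Let
$$\Lambda=\{\pi\,0\,x\,x\,x\,0\,x : x\in V\}\ \cup\ \{\pi\,1\,0^b\,u\,w\,1\,(u+w):u,w\in V\}.$$

The machine $A$ has inputs $0,1,\#$. Its states are the residuals $[v]=\{v':vv'\in\Lambda\}$ of binary words $v$, and it starts in $[\varepsilon]$. A bit $c$ takes $[v]$ to $[vc]$ with output 0. The input $\#$ takes $[v]$ to $[\varepsilon]$, with output 1 if $v\in\Lambda$ and 0 otherwise.

This machine is minimal and strongly connected. There is one nonempty residual at each depth up to $|\pi|$, and at most $2m$ at each of the remaining $4b+2$ depths. So $A$ has $n=\Theta(bm)$ states.

Two families of states matter.

- The *comparison states* are $[\pi\,0\,x\,x_1\cdots x_j]$ for $0\le j<b$. Each consists of a single word of length at least $2b+2$, and is reached from $[\varepsilon]$ by only one binary word. Each has one *mismatch transition*, on a bit, to the empty residual $\varnothing$.
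- The *table state with address $a\in V$* is $\{1a\}$. It is reached by exactly the binary words $\pi\,1\,0^b\,u\,w$ with $u+w=a$. Its 0-transition leads to $\varnothing$.

**Proposition 3.** Let $K=k/b^{12}$, with $k$ sufficiently large. Every word $X$ of length at most $Km^3$ is passed by a machine with fewer than $n$ states.

Fix such an $X$. Its *rounds* are the binary words terminated by its successive symbols $\#$. Our machine will output 0 on every bit, so only its answers at the ends of rounds matter.

### 2.2 Fingerprints

**Lemma 4.**

(a) For each power of two $q\le m$, there is a random deterministic automaton with $O(b^3q)$ states, called a *$q$-fingerprint*, with the following properties. It accepts every word of $\Lambda$. It accepts any fixed $v\notin\Lambda$ of length at most $m^4$ with probability at most $1/q$.

(b) There is an automaton with $O(b^3)$ states, called the *filter*, that accepts every word beginning with $\pi$ and rejects every round of $X$ shorter than $m$. It rejects words with fewer than $5b$ ones, and otherwise decides upon reading the $(5b)$-th one.

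*Proof.* (a) Reject words with fewer than $5b$ ones. Any other word begins $0^{\ell_1}1\cdots0^{\ell_{5b}}1$. Choose $p_1,\dots,p_{5b}$ independently and uniformly among the first $4bq$ primes, which have size $O(b^2q)$. Check in turn that $\ell_i\equiv m\pmod{p_i}$. If $\ell_i\ne m$, then $|\ell_i-m|\le2^{4b}$ has at most $4b$ prime divisors, so check $i$ succeeds with probability at most $1/q$.

After the next bit $s$, the remainder must have length $4b+1$ and lie in an affine subspace determined by $s$. Check the length and $\log q$ random linear combinations of the defining equations. This takes $O(bq)$ further states and has error at most $1/q$.

(b) Use only the prime checks, with $q=2$. A word shorter than $m$ has every $\ell_i\ne m$, so it is accepted with probability at most $2^{-5b}=m^{-5}$. There are at most $m^4$ rounds, so some choice of primes rejects all the short ones. ∎

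Fix a filter. Rounds that it rejects will be answered with 0 and will have no further effect. From now on, *round* means a round accepted by the filter. Number the rounds $1,\dots,N$, so that $N\le Km^2$.

The *fields* $s,x,u,w,e,y$ of a round are the $4b+2$ bits after its $(5b)$-th one, padded with zeros if necessary. Its *key* is $(x,u)$.

By averaging, fix a $k^{12}$-fingerprint $\Phi_0$ that accepts at most $N/k^{12}$ rounds outside $\Lambda$. Call these rounds *stops*.

### 2.3 Choosing pairs to merge

Put
$$J=k^{11},\qquad D=b^{10}k^{17}.$$
For $x,w\in V$ with different first bits, define the *test word*
$$t(x,w)=\pi\,0\,x\,w\,w\,0\,w\notin\Lambda .$$
A *pair* is a set $\{x,x'\}\subseteq V$ whose members have different first bits. There are $m^2/4$ pairs.

A key is *rare* if at most $bK$ rounds have it. Note that $bK\le k$. A vector is *light* if it is a field of at most $km$ rounds. A test word $t(x,w)$ is *good* if:

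- its key is rare;
- $x$ and $w$ are light;
- each of its occurrences is followed, within $k$ rounds, by a round with a rare key.

At most $N/(bK)$ keys are not rare, and at most $4N/(km)$ vectors are not light. At most $N/k+1$ rounds with rare keys have no such round among the next $k$. Hence all but $O(m^2/b)$ test words are good.

Cut the rounds greedily into consecutive *blocks*, each containing exactly $J$ distinct good words. The last block may contain fewer. The *candidates* of a full block are the first occurrences in that block of its $J$ good words. A pair $\{x,x'\}$ *shadows* a candidate $t(x,w)$ if one of the $k$ preceding rounds has key $(x',w)$.

Call $\{x,x'\}$ *suitable* if:

- **(S1)** $t(x,x')$ and $t(x',x)$ are good.
- **(S2)** Neither word occurs in the first block, in a block containing a stop, or in the block immediately after one containing a stop.
- **(S3)** The pair shadows at most $J/10$ candidates in each block.

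Among pairs satisfying (S1), at most $J(2N/k^{12}+1)$ violate (S2). Each candidate is shadowed by at most $k$ pairs, so at most $10k\cdot N/J$ pairs violate (S3). A random pair is therefore suitable with probability $1-O(1/b)$.

A *source block* of a suitable pair $\{x,x'\}$ is a block immediately preceding one that contains $t(x,x')$ or $t(x',x)$. Each suitable pair has at most $2bK$ source blocks. Each block is a source block of at most $J$ pairs.

Sample $D$ pairs independently and uniformly. *Keep* a sample if it is suitable and disjoint from all other samples. The kept pairs and the remaining singletons partition $V$ into *classes*. Let $\bar x$ be a fixed representative of the class of $x$.

The *reduced key* of a round is $(\bar x,u)$. Distinct test words have distinct reduced keys, because $x$ is the only member of its class whose first bit differs from that of $w$.

A block is *needed* if it is a source block of a kept pair. Let $\operatorname{load}(w)$ be the number of needed blocks with a candidate of the form $t(\cdot,w)$. A candidate $t(x,w)$ of a needed block is *admissible* if:

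- **(A1)** It is not among the first $k$ rounds of its block, and $w$ is not in the class of $x$.
- **(A2)** No kept pair shadows it.
- **(A3)** At most $20k^9$ rounds have reduced key $(\bar x,w)$.
- **(A4)** $\operatorname{load}(w)\le k^{12}$.

**Lemma 5.** With probability $1-O(1/b)$, a given sample is kept and each of its source blocks has at least $J/2$ admissible candidates.

*Proof.* Condition on the sample being a suitable pair $P$. A given vector lies in another sample with probability at most $2D/m=2b^{10}/k^2$. In particular, $P$ is kept with probability $1-O(b^{10}/k^2)$.

Fix a source block of $P$ and a candidate $t(x,w)$ in it. Since $w$ is light, at most $km$ blocks have a candidate $t(\cdot,w)$. The expected contribution of the other samples to $\operatorname{load}(w)$ is thus at most
$$km\cdot J\cdot 4D/m^2=4b^{10}k^{10}.$$
The pair $P$ contributes at most $2k$.

Call the candidate *exceptional* if it violates (A4) or if $x$ lies in another sample. This has probability $O(b^{10}/k^2)$. By Markov's inequality, the block has at most $J/10$ exceptional candidates, except with probability $O(b^{10}/k^2)$.

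Suppose that $P$ is kept, and consider the remaining candidates after the first $k$ rounds. Those with $x\notin P$ have a singleton class and a rare key, so they are admissible. Among those with $x\in P$, at most two have $w\in P$, and at most $J/10$ violate (A2). Their reduced keys are distinct and both members of $P$ are light, so at most $2km/(20k^9)=J/10$ violate (A3).

In total, at most $k+2+3J/10\le J/2$ candidates are inadmissible. Take a union bound over the source blocks. ∎

### 2.4 Choosing triggers

Let $h$ be a uniformly random affine map from $V^2$ to a binary vector space with $k^3$ elements. A round is *eligible* if $h$ vanishes on its reduced key. An admissible candidate $t(x,w)$ is *ready* if:

- **(R1)** It is eligible.
- **(R2)** Every eligible round among the preceding $k$ has reduced key $(\bar x,w)$.
- **(R3)** At most $m/k$ eligible rounds have their $x$-field in the class of $x$.

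**Lemma 6.** A block with at least $J/2$ admissible candidates has at least $k$ ready candidates, with probability $1-O(1/k)$ over $h$.

*Proof.* The values of $h$ at distinct points are pairwise independent. The number of eligible admissible candidates has mean $\mu\ge k^8/2$. By Chebyshev's inequality it is at least $\mu/2$, except with probability $4/\mu$.

Condition on one candidate being eligible. Then (R2) fails with probability at most $k^{-2}$. All members of its class are light, so the count in (R3) has expectation at most $20k^9+2km/k^3=O(m/k^2)$. Thus (R3) fails with probability $O(1/k)$.

By Markov's inequality, with probability $1-O(1/k)$ at most $\mu/4$ admissible candidates are eligible but not ready. This leaves at least $\mu/4\ge k$ ready candidates. ∎

Each good word occurs in at most $k$ blocks. By Hall's theorem, we can choose one ready candidate from every needed block that has at least $k$ of them, so that the chosen words are distinct. These candidates are the *triggers*.

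There are at most $2kD$ triggers. By (A4), at most $k^{12}$ of them have any given second argument. For a trigger at round $i$, fix a *delay* $j\in\{1,\dots,k\}$ such that round $i+j$ has a rare key, and call that key $\kappa$.

### 2.5 Addresses

Now choose independently:

- a uniformly random linear map $z$ from $V^2$ to a space with $k^{14}$ elements, and a uniformly random function $\varphi$ from that space to $V$;
- a uniformly random linear map $g$ from $V$ to a space with $k^{11}$ elements;
- a uniformly random linear map $\chi$ from $V^2$ to a space with $k^5$ elements;
- a $k^{11}$-fingerprint $\Phi_1$ and a $k^5$-fingerprint $\Phi_2$.

Write $\psi(x,u)=\varphi(z(\bar x,u))$. The *address* of a well-formed round is
$$\begin{cases}\psi(x,u)+w&\text{if } s=0\text{ and the round is eligible},\\ u+w&\text{if } s=1\text{ and }x=0.\end{cases}$$
Other rounds have no address.

A round *fires* the trigger $t(x_0,w_0)$ if it has the same address as the trigger, $e=0$, and $g(y)=g(w_0)$. It *matches* the trigger if it equals $\pi\,0\,x\,w_0\,w_0\,0\,w_0$ with $\bar x=\bar x_0$. A round is *hazardous* if $s=0$, $e=1$, and $y$ is its address.

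For a round that does not match the trigger,
$$\Pr[\text{it fires the trigger}]\le\frac{\mathbf 1[(\bar x,u)=(\bar x_0,w_0)]}{k^{11}}+\frac{\mathbf 1[w=w_0]}{k^{14}}+\frac1{mk^{11}}+\frac{\mathbf 1[y=w_0]}{m}.\tag{1}$$
To see this, distinguish three ways of firing.

1. The round has $s=0$ and the same reduced key as the trigger. Then firing requires $w=w_0$ and a collision of $g$ at some $y\ne w_0$.
2. The round has $s=0$ and a different reduced key, but $z$ collides on the two keys. This has probability $k^{-14}$, and firing again requires $w=w_0$.
3. In all other cases, the addresses agree with probability at most $1/m$, independently of $g$. This gives the last two terms.

A trigger $t(x_0,w_0)$, with delay $j$ and rare key $\kappa$, is *sound* if:

- **(T1)** No other trigger has its address.
- **(T2)** No hazardous round has its $x$-field in the class of $x_0$.
- **(T3)** None of the $k$ preceding rounds fires any trigger.
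- **(T4)** For every round $r$ that fires it, $\Phi_1$ is correct on rounds $r+1,\dots,r+j$. Moreover, if the key of round $r+j$ has $\chi$-value $\chi(\kappa)$, then $\Phi_2$ rejects the first stop after round $r+j$.

Conditions on rounds or stops that do not exist are vacuous.

**Lemma 7.** Each trigger is sound with probability $1-O(b^{10}/k)$.

*Proof.* (T1) Another trigger $t(x,w)$ has the same address with probability at most $\mathbf 1[w=w_0]/k^{14}+1/m$. The sum over all triggers is at most $k^{-2}+2kD/m=O(b^{10}/k)$.

(T2) Each eligible round is hazardous with probability at most $1/m$. By (R3), the total is at most $1/k$.

(T3) First, none of the $k$ preceding rounds matches any trigger. Such a round would be eligible, so by (R2) it could match only $t(x_0,w_0)$. Its $x$-field cannot be the other member of the class, by (A2). Nor can it be $x_0$, by (A1) and because candidates are first occurrences.

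We may therefore sum (1) over all triggers. Each of the $k$ rounds fires some trigger with probability at most
$$k^{-11}+\frac{k^{12}}{k^{14}}+\frac{2kD}{mk^{11}}+\frac{k^{12}}m=O(k^{-2}).$$

(T4) By (A3), (1) and the lightness of $w_0$, the expected number of rounds that fire this trigger is at most
$$20k^9+\frac{km}{k^{14}}+\frac{N}{mk^{11}}+\frac{km}{m}=O(k^9).$$
Which rounds fire is independent of $\Phi_1,\chi,\Phi_2$. So the first part of (T4) fails with probability $O(k^9\cdot k/k^{11})=O(1/k)$.

For at most $k$ rounds $r$ does round $r+j$ have key $\kappa$. For every other $r$, the $\chi$-values agree with probability $k^{-5}$. The expected number of firing rounds to which the second part applies is therefore $O(k^4)$. For each of them, $\Phi_2$ errs with probability at most $k^{-5}$. The total is again $O(1/k)$. ∎

Combine Lemmas 5–7, using $2bK\cdot b^{10}/k=2/b$. With probability $1-O(1/b)$, a given sample is kept and has a sound trigger in each of its source blocks. Fix an outcome in which at least $D/2$ samples have this property. Call these the *chosen pairs*.

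### 2.6 The implementation

Start with a copy of $A$ and make the following changes. Items 1–3 define the *normal mode*, in which $B$ starts. Unless stated otherwise, the new states in these three items respond to $\#$ by outputting 0 and going to $[\varepsilon]$.

1. **Lookup.** Call a class *safe* if no hazardous round has its $x$-field in it. For each $x$ in a safe class, redirect the mismatch transitions so that $B$ finishes reading $u$ while computing $h(\bar x,u)$ and $z(\bar x,u)$. This is possible because a mismatch transition determines $x$ and the bits of $u$ read so far. At the end of $u$, go to $\varnothing$ if $h(\bar x,u)\ne0$, and otherwise to the existing state $[\pi\,1\,0^b\,\psi(x,u)]$. The new states store a position and two running sums, so there are $O(bk^{17})$ of them.

2. **Table.** For each sound trigger, redirect the 0-transition of the table state at its address. The new target stores $(g(w_0),j,\chi(\kappa))$. The machine then reads $y$ and subtracts $g(y)$ from the first component. If the result is zero and the next input is $\#$, it outputs 0 and enters waiting mode $(j,\chi(\kappa))$. Otherwise it behaves as $\varnothing$. This is well defined by (T1), and uses $O(b\cdot k^{11}\cdot k\cdot k^5)$ states.

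3. **Merging.** For each chosen pair $\{x,x'\}$, replace $[\pi0x]$ and $[\pi0x']$ by a single state. On bit $c$ it goes to $[\pi0\hat xc]$, where $\hat x$ is the member of the pair that begins with $c$.

There are two further modes. Both run the filter. On a word that the filter rejects, they output 0 and leave the mode unchanged.

4. **Waiting mode $(j,v)$.** Answer the round according to $\Phi_1$. If $j>1$, move to mode $(j-1,v)$. If $j=1$, move to evading mode when the round's key has $\chi$-value $v$, and to normal mode otherwise. The comparison is made by subtracting from $v$ after the filter has accepted. This uses $O(b^7\cdot k\cdot k^5\cdot k^{11})$ states.

5. **Evading mode.** Output 1 exactly when both $\Phi_0$ and $\Phi_2$ accept. Return to normal mode if $\Phi_0$ accepts and $\Phi_2$ rejects, and otherwise stay. This uses $O(b^9\cdot k^{12}\cdot k^5)$ states.

We added $O(b^9k^{17})$ states and removed at least $b^{10}k^{17}/2$. So $B$ has fewer than $n$ states. It remains to check that $B$ passes $X$.

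*The waiting and evading modes answer correctly.* The machine leaves normal mode only after a round that fires a sound trigger. By (T4), it is correct during the ensuing wait. In evading mode it is correct, and stays in that mode, on every round that is not a stop. By (T4), it answers the first stop correctly and returns to normal mode.

*The normal mode errs only on the words $t(x,x')$ of chosen pairs.* Every word of $\Lambda$ is still accepted. A merge makes $B$ treat the field $x$ as another member $\hat x$ of the same class. Without a lookup, the only additional words accepted are therefore $t(x,x')$ and $t(x',x)$. A round accepted after a lookup would be hazardous, but lookups occur only in safe classes.

*Those words never arrive in normal mode.* Consider an occurrence of one. The preceding block is a source block, so it contains a sound trigger, say at round $i$. By (S2), neither block contains a stop. By (T3), $B$ is not waiting at the start of round $i$.

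If $B$ is evading at that point, it continues to evade through both blocks. If $B$ is in normal mode, it takes a mismatch transition by (A1), and performs the lookup by (T2) and (R1). It then reaches the trigger's own table entry and waits until round $i+j$. That round has key $\kappa$, so $B$ evades for whatever remains of the two blocks.

This proves Proposition 3. ∎

The machine $B$ is doped in the sense of [1, Definition 1]. Take all inputs as standard, and call two inputs equivalent when $A$ answers them alike. Then $A$ is clean. But for a chosen pair, $B$ answers $t(x,x')\#$ differently from an all-zero round of the same length.

### 2.7 Proof of Theorem 1

We have $Km^3=m^{3+1/19}/b^{12}$ and $n=\Theta(bm)$. Consecutive permitted values of $k$ change $n$ by a constant factor. This gives the theorem for three inputs.

For two inputs, encode $0,1,\#$ as $00,01,1$. For each state $q$, add a state $q^\circ$, entered from $q$ on input 0 with output 1. From $q^\circ$, a bit $c$ leads to the old $c$-successor of $q$ with output 0. At $q$, input 1 acts as $\#$ did.

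In the encoding of $A$, the old states remain pairwise inequivalent, and input 0 distinguishes them from the new ones. Two new states are equivalent only if their residuals differ at most in the empty word. All words of $\Lambda$ have the same length, so this happens only for $\{\varepsilon\}$ and $\varnothing$.

The encoded specification thus has $2n-1$ states after minimization, while the encoded $B$ has at most $2n-2$. Every binary test is a prefix of the encoding of a ternary test that is no longer, so Proposition 3 applies. For larger alphabets, duplicate an input letter. ∎

## 3. The upper bound

Assume that $n$ is large, and put $L=\lceil\log n\rceil$.

Moore's partition refinement [11] gives a set $W$ of fewer than $n$ words, each shorter than $n$, that distinguishes all states of $A$. Each word is a letter, or a letter followed by an earlier word. We repeat words so that $W$ is a list of exactly $n$ entries.

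Following [14], call a state of $B$ *similar* to a state $s$ of $A$ if the two agree on $W$. A state of $B$ is similar to at most one $s$. Call $s$ *missing* if no state of $B$ is similar to it. The $n^4$ term in the known bound is the cost of showing that no state is missing.

Our test is a concatenation of parts. The guarantee for each part holds for every state in which $B$ might begin it.

### 3.1 Many missing states

Sections 3.1 and 3.2 use only the letters of $W$ and of one spanning in-tree and one spanning out-tree of $A$ with a common root. There are at most $3p'$ such letters. With them, $A$ can be moved between any two states in fewer than $n$ steps. Fix such transfer words.

Outputs that $A$ does not produce can be identified with each other. On this alphabet, the number of machines with at most $2n$ states, together with a start state, is then at most $e^\Gamma/n^3$, where
$$\Gamma=c\,p'nL$$
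for a sufficiently large integer constant $c$.

**Lemma 8.** There is a random word of length $O(\Gamma n^3/d)$ that, with probability at least $1-n^{-3}$, exposes all machines with at least $d$ missing states.

*Proof.* Repeat the following $\lceil\Gamma n^2/d\rceil$ times: move $A$ to a uniformly random state and apply a uniformly random entry of $W$. Whatever the current state of $B$, each trial exposes it with probability at least $d/n^2$. Take a union bound. ∎

### 3.2 Few missing states

When few states are missing, $B$ has few states to spare, so it cannot duplicate many states of $A$. We use a state that it has not duplicated as an imperfect reset.

**Lemma 9.** Suppose $L\le f\le n/2$. One can find a set $R$ of $2f$ states of $A$, and sets $T_r\subseteq W$ of size at most $5f$ for $r\in R$, such that:

- $T_r$ distinguishes $r$ from every other state of $A$;
- $T_r\cap T_{r'}$ distinguishes $r$ from $r'$ whenever $r\ne r'$.

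*Proof.* We use the standard halving argument for witness sets (see [9]). In any set of at least two states, choose a word of $W$ that splits the set, and retain a smallest part. After at most $L$ repetitions, one state is distinguished from the rest of the set.

Select $2f$ states in this way, removing each one after it is selected. For each selected state, add one word for each earlier selection, distinguishing the two. Finally, add to every $T_r$ a common set of at most $2f-1$ words that distinguishes all members of $R$. The total is at most $L+4f\le5f$. ∎

**Lemma 10.** Let $\Delta\le L$ and $1\le d<\sqrt n$, and put $f=2d+L$. There is a random word of length $O((f/d)\,p'n^{7/2}L^2)$ that, with probability $1-O(n^{-3})$, exposes all machines with at most $n+\Delta$ states whose number of missing states lies in $[d,2d)$.

*Proof.* **Construction.** Take $R$ and the sets $T_r$ from Lemma 9, and call the members of $R$ *anchors*. For each anchor $r$, let $S_r$ be a list of $\lceil10Ln/d\rceil$ independent, uniformly random states of $A$. Define two lists of *loops* at $r$.

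- A *check* applies a word of $T_r$ and returns $A$ to $r$.
- A *probe* moves $A$ to an entry of $S_r$, applies an entry of $W$, and returns $A$ to $r$.

Loops are treated as list entries, even when two of them spell the same word. Each has length at most $3n$. There are $M=n\lceil10Ln/d\rceil$ probes, and at most $n^3$ loops in all.

Let $\mu$ choose a uniform check with probability $1/2$, and a uniform probe otherwise. Every loop has probability at least $1/(2M)$. Set
$$U=20\Gamma,\qquad \ell=\lceil\sqrt n\rceil,\qquad K=\lceil100U/\ell\rceil,\qquad N=KM.$$
Note that $K\ge1000\,\ell L$.

For each anchor $r$, move $A$ to $r$ and run a *segment* of $N$ independent loops drawn from $\mu$. Call each loop execution a *step*. The total length is $O(fKMn)$, as claimed.

A state of $B$ is *home* for $r$ if it agrees with $r$ on $T_r$. A step in the segment of $r$ is *off* if $B$ begins it in a state that is not home for $r$.

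**Four likely events.** Each of the following holds with probability $1-O(n^{-3})$.

**(E1)** *For every set of $d$ states, fewer than $f/2$ of the lists $S_r$ avoid it.*

One list avoids a fixed set with probability at most $e^{-10L}$. So the failure probability is at most $n^d\,2^{2f}e^{-5Lf}\le n^{-3}$.

**(E2)** *Every machine that passes has fewer than $10f\Gamma$ off steps in total.*

At an off step, some check exposes the machine, and that check is drawn with probability at least $1/(10f)$. A fixed machine therefore survives $10f\Gamma$ off steps with probability at most $e^{-\Gamma}$. Take a union bound.

**(E3)** *In every segment, each loop $\gamma$ occurs at least $N\mu(\gamma)/2$ times.*

The mean is at least $K/2$, so this follows from the Chernoff bound.

For the last event, divide each segment into $\lfloor N/(2\ell)\rfloor$ disjoint *windows* of $2\ell$ consecutive steps.

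**(E4)** *For every segment, every loop $\gamma$, and every set $F\not\ni\gamma$ of loops with $|F|\le\ell/10$ and $\mu(F)\le1/(4\ell)$, at least $K/64$ windows avoid $F$ and contain $\gamma$ in their second half.*

A window avoids $F$ with probability at least $1/2$. Given this, its second half contains $\gamma$ with probability at least
$$1-\Big(1-\frac1{2M}\Big)^\ell\ge\frac{\ell}{4M}.$$
The windows are independent, and the expected count is at least $K/32$. By the Chernoff bound, the failure probability is at most $e^{-K/256}\le e^{-3\ell L}$. There are at most $e^{\ell L}$ choices of the segment, $\gamma$ and $F$.

**No such machine passes.** Assume (E1)–(E4), and suppose that a machine $B$ as in the lemma passes.

For each state of $A$ that is not missing, choose one similar state of $B$ as its *representative*. At most $\Delta+2d\le f$ states of $B$ are left over. By Lemma 9, a representative can be home only for the state it represents, and every state is home for at most one anchor. So at most $f$ anchors have more than one home state.

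By (E1), at least $f/2$ anchors $r$ have at most one home state and also have a missing state in $S_r$. By (E2), one of them has fewer than $U$ off steps in its segment. Fix this anchor. Since $N>U$, it has exactly one home state $\rho$.

Let $s\in S_r$ be missing. The transfer word from $r$ to $s$ takes $\rho$ to a state that is not similar to $s$. Hence some probe $\gamma$ exposes $B$ whenever it is started at $\rho$.

Let $F$ be the set of loops other than $\gamma$ that do not take $\rho$ back to $\rho$. Every occurrence of a loop in $F$ is an off step, is followed by an off step, or ends the segment. There are thus at most $2U+1$ such occurrences. By (E3),
$$\mu(F)\le\frac{5U}{N}\le\frac{\ell}{20M}\le\frac1{4\ell},\qquad |F|\le2M\mu(F)\le\frac{\ell}{10}.$$

Consider a window supplied by (E4). If $B$ began a step in its first half at $\rho$, then it would return to $\rho$ after every loop until the next $\gamma$, and would be exposed. So all $\ell$ steps in the first half are off. This gives at least $K\ell/64>U$ off steps, a contradiction. ∎

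If $\Delta\le L$, concatenate the word of Lemma 8 for $d=\lceil\sqrt n\rceil$ with the words of Lemma 10 for all powers of two $d<\sqrt n$. Since $\sum_d(2d+L)/d=O(L)$, the total length is $O(p'n^{7/2}L^3)$.

If $\Delta>L$, use Lemma 8 with $d=1$. The length is $O(pn^4L)=O(p^{\Delta+1}n^3L)$.

In both cases, with probability $1-O(1/n)$, no machine with a missing state passes.

### 3.3 No missing states

Now use the full alphabet. Let $B$ have at most $n+\Delta$ states and no missing state. We may identify the outputs that $A$ does not produce, and then assume that $B$ is minimal.

We first recall the argument of Vasilevskii and Chow. Write $q\equiv_jq'$ if $q$ and $q'$ agree on all words $uw$ with $|u|\le j$ and $w\in W$. On $B$, the relation $\equiv_0$ has at least $n$ classes. If $\equiv_{j+1}$ equals $\equiv_j$, then this relation respects outputs and transitions, so it is equality by minimality. Otherwise the number of classes increases. Hence $\equiv_\Delta$ is equality.

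Call $q$ a *copy* of a state $s$ of $A$ if the two agree on all words $uw$ with $|u|\le\Delta$ and $w\in W$. Each $s$ has at most one copy.

Call a state–input pair $(s,a)$ *bad* if $s$ has no copy, or if the $a$-transition from its copy has the wrong output or does not lead to a copy of the $a$-successor of $s$. Let $\beta$ be the number of bad pairs. If $\beta=0$, then $B$ conforms.

A trial chooses, uniformly and independently, a pair $(s,a)$, a word $u$ of length at most $\Delta$, and an entry $w$ of $W$. It moves $A$ to $s$ and applies either $uw$ or $auw$, each with probability $1/2$.

Suppose that $(s,a)$ is bad. If $B$ does not arrive in a copy of $s$, some $uw$ exposes it. If it does, some $auw$ exposes it. So each trial exposes $B$ with probability at least
$$\frac{\beta}{4p^{\Delta+1}n^2}.$$

We now count the machines with a given $\beta\ge1$. Suppose that $d$ states of $A$ have no copy. Then $pd\le\beta$, and at most $d+\Delta$ states of $B$ are not copies. Up to isomorphism, $B$ is determined by its size, those $d$ states, the bad pairs, and the targets and outputs of at most
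$$(\beta-pd)+p(d+\Delta)=\beta+p\Delta$$
transitions. Including the start state, there are at most $(pn)^{O(\beta+p\Delta)}\le(pn)^{O(\beta(1+p\Delta))}$ possibilities.

A union bound over these machines and over all $\beta\ge1$ shows that
$$O\big((1+p\Delta)\,p^{\Delta+1}n^2\log(pn)\big)$$
trials expose all of them with probability at least $1-1/n$. Each trial has length $O(n)$. Appending these trials to the word of Section 3.2 proves Theorem 2. ∎

## 4. What remains open

The exact exponent of $C(n,2)$ is not determined here. It lies between $3+1/19$ and $7/2$. The construction in Theorem 2 is randomized, and I do not give a deterministic polynomial-time one. Both theorems concern deterministic finite-state systems, so they do not address the nondeterministic contracts of [1].
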